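\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\real{\mathbb{R}}
\def\integer{\mathbb{Z}}
\def\cone{\mathbf{C}}
\def\UU{\mathcal{U}}
\def\FF{\mathcal{F}}
\def\DD{\mathcal{D}}
\def\D{\,\mathrm{d}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[A short proof of the bounded multiplier property]{A short proof of the bounded multiplier property on anisotropic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Baladi's theorem that the characteristic function of a half-space transversal to the admissible stable leaves is a bounded multiplier on $\UU^{\cone,t,s}_p$. The proof needs only $-1+1/p<s<-t<0$, and it applies to piecewise $C^1$ boundaries without enlarging the cones.
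\end{abstract}

\maketitle

\section{Introduction}

A function is a bounded multiplier on a Banach space of distributions if multiplication by it defines a bounded operator on that space. For the characteristic function $1_\Lambda$ of a half-space, the model result is due to Strichartz \cite{Str}: On the Sobolev space $H^t_p(\real^d)$, with $1<p<\infty$, the property holds exactly when $-1+1/p<t<1/p$. For Besov spaces and rougher domains, see \cite[\S 4.6.3]{RS} and \cite{Tr}.

The same question arises for the {\it anisotropic} spaces on which transfer operators of hyperbolic maps have been studied since Blank--Keller--Liverani \cite{BKL}. Indeed, the transfer operator of a piecewise smooth map involves the characteristic functions of its domains of smoothness. The ``geometric'' spaces of Gou\"ezel--Liverani \cite{GL}, defined by integrating over admissible stable leaves, were adapted to discontinuities in dimension two by Demers--Liverani \cite{DL}. Baladi \cite{Ba1} then combined admissible leaves with Paley--Littlewood decompositions to define a scale $\UU^{\cone,t,s}_p$ in any dimension. For $C^r$ leaves and $1<p<\infty$, she proved \cite[Theorem 3.1]{Ba2} that transversal half-spaces give bounded multipliers if $\max\{t-(r-1),-1+1/p\}<s<-t<0$.

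Her proof is the only one we know of. It nests two paraproduct decompositions, one in $\real^d$ and one in the leaves. It also uses Nikol'skij inequalities in mixed norms, the Besov regularity of $1_\Lambda$, and an oscillatory kernel estimate obtained by integrating by parts $r$ times.

{\it We prove the theorem without any of these tools, for $1<p\le\infty$ and $-1+1/p<s<-t<0$} (Theorem~\ref{main}). We never decompose $1_\Lambda$. Instead, we note that if a convolution operator $P$ annihilates $f$, then $P(1_\Lambda f)$ is an average of translates of $f$, cut off to narrow strips around $\partial\Lambda$. By H\"older's inequality, a function supported in a narrow strip is small in a norm of negative order. We use this twice: in a leaf, where it requires $0<|s|<1-1/p$, and in $\real^d$, where it requires $0<t<|s|$. The only other ingredient is a Bernstein inequality, proved by absorption.

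A word on transversality is needed. In \cite{Ba2}, the normal to $\partial\Lambda$ is assumed to lie outside of the unstable cone. For the usual cones, and whenever the rotation that starts the proof in \cite{Ba2} exists, this implies that $\partial\Lambda$ is transversal to the leaves, which is our hypothesis. For certain other cones it does not, and then the conclusion is false. We show that our hypothesis is necessary, so that no valid case is lost (Proposition~\ref{trans} and Remark~\ref{annulus}).

The ingredients have a history. Identity \eqref{comm} is the usual formula for the commutator of a convolution and a multiplication (see e.g.\ \cite[Chapter 2]{BCD}). Differences were already used in \cite{Str}, and conditions on the volume of neighbourhoods of $\partial\Lambda$ are standard in the isotropic theory (see \cite{YSY} and its references). The leafwise Young inequality comes from \cite{BT,Ba1}. Finally, our strips play the part of the short ``unmatched pieces'' of \cite{DL}.

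\section{$\UU^{\cone,t,s}_p$: Baladi's anisotropic spaces}

We recall the definitions from \cite[\S 2]{Ba2}.

\subsection{Notation}

Let $d=d_s+d_u$, with $d_s,d_u\ge1$. We write $\|\cdot\|_p$ for the norm of $L_p(\real^{d_s})$, $|E|$ for the Lebesgue measure of $E$, and $\tau_yf=f(\cdot-y)$. Let $\chi:\real_+\to[0,1]$ be $C^\infty$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge0$, let $S^j$ be the Fourier multiplier on $\real^d$ with symbol $\chi(2^{-j}|\xi|)$. Put $S_0=S^0$, and $S_j=S^j-S^{j-1}$ for $j\ge1$. The supports of the symbols show that
\begin{equation}\label{orth}
S_iS_j=0\ \text{ if } |i-j|\ge2\,,\qquad S^mS_j=S_jS^m=S_j\ \text{ if } m\ge j+1\,.
\end{equation}
The corresponding operators on $\real^{d_s}$ are denoted by $\tilde S^j$ and $\tilde S_j$. They also satisfy \eqref{orth}.

Each of $S^j$, $S_j$, $\tilde S^j$, $\tilde S_j$ is the convolution with a kernel $G(y)=2^{jD}G_0(2^jy)$, where $D\in\{d,d_s\}$ and $G_0$ is one of four fixed Schwartz functions. Hence
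\begin{equation}\label{kernel}
\int|G(y)|\,|y|^a\D y\le C2^{-ja}\quad(0\le a\le1)\,,\qquad \int|\nabla G(y)|\D y\le C2^j\,.
\end{equation}
For a bounded function $g$ on $\real^{d_s}$, the Besov norm is
$$
\|g\|_{B^s_{p,\infty}}=\sup_{k\ge0}2^{ks}\|\tilde S_kg\|_p\,.
$$

\subsection{The local spaces $\UU^{\cone_+,t,s}_p(K)$}

\begin{definition}[Unstable cones and admissible leaves]\label{leaves}
An {\it unstable cone} is a closed set $\cone_+\subset\real^d$, invariant under scalar multiplication, which has nonempty interior, contains a $d_u$-dimensional subspace, and meets $\real^{d_s}\times\{0\}$ only at $0$. Let $\DD$ be the set of vectors normal to some $d_u$-dimensional subspace contained in $\cone_+$.

Given $r>1$ and $C_\FF>0$, the set $\FF$ of {\it admissible leaves} consists of the graphs $\Gamma$ of those maps $\gamma:\real^{d_s}\to\real^{d_u}$ for which $\|D\gamma\|_{C^{r-1}}\le C_\FF$ and $x-x'\in\DD$ for all $x,x'\in\Gamma$.
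\end{definition}

Put $\Phi_\Gamma(z)=(z,\gamma(z))$. For a function $f$ on $\real^d$ and a set $E\subset\real^d$, write $f_\Gamma=f\circ\Phi_\Gamma$ and $E_\Gamma=\Phi_\Gamma^{-1}(E)$. The proof of Theorem~\ref{main} uses only\footnote{In particular, the way in which the $C^r$ bound on the leaves is normalised plays no role.} the following properties: The family $\FF$ is invariant under translations, the maps $\Phi_\Gamma$ have a common Lipschitz constant $L\ge1$, and their derivatives have a common modulus of continuity.

For a bounded Borel function $f$, defined at every point of $\real^d$, set
$$
\|f\|_X=\sup_{\Gamma\in\FF}\|f_\Gamma\|_{B^s_{p,\infty}}\,,\qquad
\|f\|_Y=\sup_{\Gamma\in\FF}\|f_\Gamma\|_p\,.
$$

\begin{definition}[The local space]
Let $K\subset\real^d$ be compact, $1\le p\le\infty$, and $s<-t<0$. For $\varphi\in L_\infty$ supported in $K$, put\footnote{In \cite{Ba2}, the $L_p$ norms are taken for the Riemann volume of $\Gamma$. Its density in the chart $\Phi_\Gamma$ lies between $1$ and $L^{d_s}$, so the two norms are equivalent.}
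$$
\|\varphi\|_{\UU^{\cone_+,t,s}_p}=\sup_{\ell\ge0}2^{\ell t}\|S_\ell\varphi\|_X\,.
$$
Completing the set of such $\varphi$ with finite norm gives the space $\UU^{\cone_+,t,s}_p(K)$.
\end{definition}

\subsection{The global spaces $\UU^{\cone,t,s}_p$}

Let $M$ be a compact $d$-dimensional manifold. Fix finitely many smooth charts $\kappa_\omega:U_\omega\to V_\omega$ covering $M$, with $U_\omega\subset\real^d$ open and bounded. Fix also a subordinate smooth partition of unity $\{\theta_\omega\}$ and unstable cones $\cone=\{\cone_{\omega,+}\}$. The space $\UU^{\cone,t,s}_p$ is obtained by completing the set of $\varphi\in L_\infty(M)$ for which the norm
$$
\|\varphi\|_{\UU^{\cone,t,s}_p}=\max_\omega\|(\theta_\omega\varphi)\circ\kappa_\omega\|_{\UU^{\cone_{\omega,+},t,s}_p}
$$
is finite.

\section{The bounded multiplier property}

\subsection{Statement of the theorem}

Let $\pi_T$ denote the orthogonal projection onto a subspace $T$. We call $u\in\real^d$ {\it transversal} if
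$$
c(u):=\inf\{|\pi_Tu| : T\text{ is a tangent space of a leaf in }\FF\}>0\,.
$$
This means that the hyperplane $u^\perp$ is uniformly transversal to the leaves.

\begin{theorem}[Half-spaces]\label{main}
Fix $r>1$, $C_\FF>0$, and an unstable cone $\cone_+$. Let $\Lambda\subset\real^d$ be a half-space with transversal unit normal $u$, and assume that
$$
1<p\le\infty\quad\text{and}\quad -1+\frac1p<s<-t<0\,.
$$
Then there is $C<\infty$ such that, for every compact $K\subset\real^d$,
\begin{equation}\label{BMP}
\|1_\Lambda\varphi\|_{\UU^{\cone_+,t,s}_p}\le C\|\varphi\|_{\UU^{\cone_+,t,s}_p}\,,\qquad\forall\varphi\in\UU^{\cone_+,t,s}_p(K)\,.
\end{equation}
\end{theorem}

The hypothesis $u\notin\cone_+$ of \cite[Theorem 3.1]{Ba2} is used there to assert that there is a rotation $R$ with $Ru=(1,0,\dots,0)$ for which $R\cone_+$ is again an unstable cone. For such an $R$, part (a) of the next proposition applies to $W=R^{-1}(\real^{d_s}\times\{0\})$.

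\begin{proposition}[Transversality and cones]\label{trans}
Let $u$ be a unit vector.

{\rm(a)} If $u$ lies in a $d_s$-dimensional subspace $W$ with $W\cap\cone_+=\{0\}$, then $u$ is transversal. Such a $W$ exists for every $u\notin\cone_+$ if $d_s=1$, or if $\cone_+=\{q\le0\}$ for a quadratic form $q$ of signature $(d_s,d_u)$, for example if $\cone_+=\{(\xi_-,\xi_+):|\xi_-|\le\theta|\xi_+|\}$.

{\rm(b)} If $u$ is not transversal, then \eqref{BMP} fails for $\Lambda=\{u\cdot x>0\}$ and $K$ the closed unit ball.
\end{proposition}

On manifolds, the bound of \cite[\S 3.1]{Ba2} has larger cones in its right-hand side. This loss can be avoided:

\begin{corollary}[Piecewise $C^1$ boundaries]\label{global}
Let $p,s,t$ be as in Theorem~\ref{main}, and let $\tilde\Lambda\subset M$ be open. Assume that $\partial\tilde\Lambda$ is covered by finitely many compact subsets of $C^1$ hypersurfaces whose normals, in each chart $\kappa_\omega$, are transversal for $\cone_{\omega,+}$. Then $1_{\tilde\Lambda}$ is a bounded multiplier on $\UU^{\cone,t,s}_p$.
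\end{corollary}

The proposition and the corollary are proved in \S\ref{compl}. From now on we put $\sigma=-s$ and $\alpha=1-1/p$, so that our assumption reads
$$
0<t<\sigma<\alpha\le1\,.
$$
Constants $C$ never depend on the leaf, the function, the dyadic indices, or the width $\epsilon$ below.

\subsection{Toolbox (Young's inequality, a commutator identity, and narrow strips)}

Since $(\tau_yf)_\Gamma$ is a translate of $f_{\Gamma-y}$, the norms $\|\cdot\|_X$ and $\|\cdot\|_Y$ are translation invariant. They also satisfy Minkowski's integral inequality: apply it in $L_p$ for fixed $\Gamma$ and $k$, and then take suprema. This gives the {\it leafwise Young inequalities}
\begin{equation}\label{Young}
\|G*f\|_X\le\|G\|_{L_1}\|f\|_X\,,\qquad\|G*f\|_Y\le\|G\|_{L_1}\|f\|_Y\,.
\end{equation}
By Fatou's lemma,
\begin{equation}\label{Fatou}
\|f\|_X\le\liminf_n\|f_n\|_X\quad\text{if $f_n\to f$ uniformly.}
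\end{equation}

Next, in any dimension, let $G\in L_1$, let $E$ be a Borel set, and let $f$ be bounded and continuous. Subtracting $1_E\cdot(G*f)$ from $G*(1_Ef)$, we get the pointwise identity
\begin{equation}\label{comm}
G*(1_Ef)=\int G(y)\,(1_{E+y}-1_E)\,\tau_yf\D y\qquad\text{if }\ G*f=0\,.
\end{equation}

Transversality enters only through a volume bound. For $\Sigma\subset\real^d$, put $\Sigma^\epsilon=\{x:\dist(x,\Sigma)\le\epsilon\}$. We call $\Sigma$ {\it thin} if there is $C$ such that
\begin{equation}\label{thin}
|Q\cap(\Sigma^\epsilon)_\Gamma|\le C\epsilon\rho^{d_s-1}
\end{equation}
for all $\Gamma\in\FF$, all $\epsilon>0$, and all cubes $Q\subset\real^{d_s}$ of side $\rho\le1$. For Theorem~\ref{main}, we only need the next lemma when $H$ is affine.

\begin{lemma}[Transversal hypersurfaces are thin]\label{lthin}
Let $u$ be a transversal unit vector, and put $c=c(u)$. If $H:\real^d\to\real$ is $C^1$ and $|\nabla H-u|\le c/(4L)$ everywhere, then $\Sigma=\{H=0\}$ is thin.
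\end{lemma}

\begin{proof}
Since $D\Phi_\Gamma$ does not decrease lengths, the gradient of $u\cdot\Phi_\Gamma$ has length at least $c$. Let $v$ be its unit direction at the centre of $Q$. By equicontinuity, there is $\rho_0>0$, independent of $\Gamma$ and $Q$, such that $\partial_v(u\cdot\Phi_\Gamma)\ge c/2$ on $Q$ if $\rho\le\rho_0$. Then $\partial_vH_\Gamma\ge c/4$ on $Q$. As $|H|\le2\epsilon$ on $\Sigma^\epsilon$, each line parallel to $v$ meets $Q\cap(\Sigma^\epsilon)_\Gamma$ in a set of length at most $16\epsilon/c$, and Fubini's theorem gives \eqref{thin}. If $\rho_0<\rho\le1$, cut $Q$ into a bounded number of cubes of side at most $\rho_0$.
\end{proof}

{\it Until the end of \S\ref{proof}, we let $\Lambda\subset\real^d$ be any Borel set whose boundary $\Sigma$ is thin.} By Lemma~\ref{lthin}, this includes the half-spaces of Theorem~\ref{main}.

\begin{lemma}[Functions supported in a strip]\label{strip}
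Let $\Gamma\in\FF$, and let $g$ be a bounded Borel function on $\real^{d_s}$ vanishing outside of $(\Sigma^\epsilon)_\Gamma$. Then, for all $k\ge0$,
$$
\|\tilde S_kg\|_p\le C\min\{1,2^k\epsilon\}^\alpha\|g\|_p\,.
$$
In particular, $\|g\|_{B^s_{p,\infty}}\le C\epsilon^\sigma\|g\|_p$.
\end{lemma}

\begin{proof}
Let $G$ be the kernel of $\tilde S_k$, and fix $z\in\real^{d_s}$. For $m\in\integer^{d_s}$ and $w$ in the cube $z+2^{-k}(m+[0,1]^{d_s})$, we have $|G(z-w)|\le C2^{kd_s}(1+|m|)^{-d_s-1}$. Applying \eqref{thin} to each of these cubes and summing over $m$, we get
$$
I(z):=\int_{(\Sigma^\epsilon)_\Gamma}|G(z-w)|\D w\le C2^k\epsilon\,.
$$
Also, $I(z)\le\|G\|_{L_1}\le C$. This proves the first claim if $p=\infty$. If $p<\infty$, H\"older's inequality gives $|\tilde S_kg|\le I^\alpha\cdot(|G|*|g|^p)^{1/p}$, and we take $L_p$ norms. The second claim follows because $\min\{1,2^k\epsilon\}^\alpha\le(2^k\epsilon)^\sigma$.
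\end{proof}

\subsection{Multiplication on a single leaf}

The next lemma is a version of the classical multiplier theorem on $B^s_{p,\infty}$ (see \cite[\S 4.6.3]{RS}), uniform in the leaf. Its proof is the model for that of Theorem~\ref{main}.

\begin{lemma}[Leafwise multiplier bound]\label{leaf}
For every Schwartz function $f$ on $\real^d$, we have $\|1_\Lambda f\|_X\le C\|f\|_X$.
\end{lemma}

\begin{proof}
Fix $\Gamma\in\FF$, and put $E=\Lambda_\Gamma$ and $g_j=\tilde S_j(f_\Gamma)$. We claim that
\begin{equation}\label{blocks1}
\|\tilde S_k(1_Eg_j)\|_p\le C\min\{1,2^{k-j}\}^\alpha\|g_j\|_p\,,\qquad\forall j,k\ge0\,.
\end{equation}
For $j\le k+2$, this follows from Young's inequality. For $j\ge k+3$, let $G$ be the kernel of $\tilde S^{j-2}$. By \eqref{orth}, we have $\tilde S_k=\tilde S_k\tilde S^{j-2}$ and $G*g_j=0$, so \eqref{comm} gives
$$
\tilde S_k(1_Eg_j)=\int G(w)\,\tilde S_k\bigl[(1_{E+w}-1_E)\,\tau_wg_j\bigr]\D w\,.
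$$
If $1_{E+w}(z)\ne1_E(z)$, then the segment from $\Phi_\Gamma(z)$ to $\Phi_\Gamma(z-w)$ meets $\Sigma$. So the function in brackets vanishes outside of $(\Sigma^{L|w|})_\Gamma$. By Lemma~\ref{strip} and \eqref{kernel},
$$
\|\tilde S_k(1_Eg_j)\|_p\le C\|g_j\|_p\int|G(w)|\,(2^k|w|)^\alpha\D w\le C2^{(k-j)\alpha}\|g_j\|_p\,,
$$
which proves \eqref{blocks1}.

Since $f_\Gamma$ is bounded and Lipschitz, $\sum_jg_j$ converges uniformly to $f_\Gamma$. Using $\|g_j\|_p\le2^{j\sigma}\|f\|_X$ and $0<\sigma<\alpha$, we conclude that
\[
2^{-k\sigma}\|\tilde S_k(1_Ef_\Gamma)\|_p\le C\|f\|_X\sum_{j\ge0}2^{(j-k)\sigma}\min\{1,2^{k-j}\}^\alpha\le C\|f\|_X\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

Restriction to a curved leaf does not preserve the compactness of Fourier supports. This is the reason for the kernel estimate \cite[Lemma 3.5]{Ba2}. We use the following lemma instead. Because we take a supremum over all leaves, the high frequencies along a leaf can be absorbed in the left-hand side.

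\begin{lemma}[Leafwise Bernstein inequality]\label{Bern}
Let $j\ge0$. If $f$ is a Schwartz function on $\real^d$ with $S^{j+1}f=f$, then $\|f\|_Y\le C2^{j\sigma}\|f\|_X$.
\end{lemma}

\begin{proof}
Differentiating $f=S^{j+1}f$, and using \eqref{Young} and \eqref{kernel}, we get $\|\partial_if\|_Y\le C2^j\|f\|_Y$ for $1\le i\le d$. Hence, for $\Gamma\in\FF$ and $g=f_\Gamma$,
$$
\|g-\tau_wg\|_p\le|w|\,\|\nabla g\|_p\le C|w|\,2^j\|f\|_Y\,.
$$
The kernel of $\tilde S^m$ has integral $1$, so \eqref{kernel} gives $\|g-\tilde S^mg\|_p\le C2^{j-m}\|f\|_Y$ for all $m\ge0$. On the other hand, $\|\tilde S^mg\|_p\le\sum_{k\le m}2^{k\sigma}\|f\|_X$. Adding these bounds and taking the supremum over $\Gamma$, we find
$$
\|f\|_Y\le C2^{m\sigma}\|f\|_X+C2^{j-m}\|f\|_Y\,.
$$
Here $\|f\|_Y$ is finite, since $f$ decays rapidly and $|\Phi_\Gamma(z)|\ge|z|$. Take $m=j+m_0$, where $m_0$ is a fixed integer with $C2^{-m_0}\le1/2$.
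\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplication by $1_\Lambda$ preserves the bounded functions supported in $K$. By density, it thus suffices to prove \eqref{BMP} for such a function $\varphi$, with finite norm. The functions $\varphi_j=S_j\varphi$ are Schwartz, and $S^{j+1}\varphi_j=\varphi_j$. We claim that
\begin{equation}\label{blocks2}
\|S_\ell(1_\Lambda\varphi_j)\|_X\le C\min\{1,2^{j-\ell}\}^\sigma\|\varphi_j\|_X\,,\qquad\forall j,\ell\ge0\,.
\end{equation}
For $j\ge\ell-1$, this follows from \eqref{Young} and Lemma~\ref{leaf}. For $j\le\ell-2$, let $G$ be the kernel of $S_\ell$. By \eqref{orth}, we have $G*\varphi_j=0$, so \eqref{comm} gives
$$
S_\ell(1_\Lambda\varphi_j)=\int G(y)\,\bigl[(1_{\Lambda+y}-1_\Lambda)\,\tau_y\varphi_j\bigr]\D y\,.
$$
The function in brackets vanishes outside of $\Sigma^{|y|}$, and its $Y$-norm is at most $\|\varphi_j\|_Y$. We apply Lemma~\ref{strip} on each leaf, and then \eqref{kernel} and Lemma~\ref{Bern}:
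$$
\|S_\ell(1_\Lambda\varphi_j)\|_X\le C\|\varphi_j\|_Y\int|G(y)|\,|y|^\sigma\D y\le C2^{(j-\ell)\sigma}\|\varphi_j\|_X\,.
$$
This proves \eqref{blocks2}.

Since $\sum_j\varphi_j$ converges to $\varphi$ in $L_2(\real^d)$, the series $\sum_jS_\ell(1_\Lambda\varphi_j)$ converges uniformly to $S_\ell(1_\Lambda\varphi)$ for each $\ell$. Using \eqref{Fatou}, \eqref{blocks2}, and $0<t<\sigma$, we conclude that
\[
2^{\ell t}\|S_\ell(1_\Lambda\varphi)\|_X
\le C\|\varphi\|_{\UU^{\cone_+,t,s}_p}\sum_{j\ge0}2^{(\ell-j)t}\min\{1,2^{j-\ell}\}^\sigma
\le C\|\varphi\|_{\UU^{\cone_+,t,s}_p}\,.\qedhere
\]
\end{proof}

\subsection{Complements (cones and curved boundaries)}\label{compl}

\begin{proof}[Proof of Proposition~\ref{trans}]
The cone $\DD$ of Definition~\ref{leaves} is closed, because $\cone_+$ is closed and the Grassmannian is compact. It therefore contains every tangent space $T$ of an admissible leaf.

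(a) Every $d_u$-dimensional subspace contained in $\cone_+$ is complementary to $W$, so no nonzero vector of $\DD$ is normal to $W$. By compactness, there is $\delta>0$ with $|\pi_Wv|\ge\delta|v|$ for all $v\in\DD$. Thus $\pi_W:T\to W$ is bijective, and there is $v\in T$ with $\pi_Wv=u$ and $|v|\le1/\delta$. Since $u\cdot v=1$, we get $|\pi_Tu|\ge\delta$.

Now let $u\notin\cone_+$. If $d_s=1$, take $W=\real u$. If $\cone_+=\{q\le0\}$, take for $W$ a maximal subspace containing $u$ on which $q$ is positive definite.

(b) If $c(u)=0$, then a limit $T$ of tangent spaces of leaves is orthogonal to $u$. This subspace lies in $\DD$ and is the graph of a linear map of norm at most $C_\FF$, so $T\in\FF$. Take a $C^\infty$ function $\varphi$ supported in $K$ with $\varphi(0)\ne0$. Its norm is finite, since $2^{\ell t}S_\ell\varphi$ is bounded in the Schwartz space. For $\ell\ge1$, write the kernel of $S_\ell$ as $2^{\ell d}G_0(2^\ell y)$. For $a\in\real$ and $x\in T$, we have
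$$
S_\ell(1_\Lambda\varphi)(x+2^{-\ell}au)=\int_{u\cdot y<a}G_0(y)\,\varphi\bigl(x+2^{-\ell}(au-y)\bigr)\D y\,.
$$
As $\ell\to\infty$, this converges uniformly on $T$ to $\varphi(x)\int_{u\cdot y<a}G_0(y)\D y$. The last integral is nonzero for some $a$, since otherwise the Fourier transform $\chi(|\xi|)-\chi(2|\xi|)$ of $G_0$ would vanish on $\real u$. Translation invariance and Fatou's lemma on the leaf $T$ give $\liminf_\ell\|S_\ell(1_\Lambda\varphi)\|_X>0$. As $t>0$, the norm of $1_\Lambda\varphi$ is infinite.
\end{proof}

\begin{remark}[The condition $u\notin\cone_+$ for general cones]\label{annulus}
Let $d_s=2$, $d_u=1$, and $\cone_+=\{|\xi_3|\le|(\xi_1,\xi_2)|\le2|\xi_3|\}$. This is an unstable cone. The horizontal plane is an admissible leaf, because each unit vector $(v_1,v_2,0)$ is normal to $(-v_2,v_1,1)\in\cone_+$. So $u=(0,0,1)$ is not transversal, and \eqref{BMP} fails, although $u\notin\cone_+$.

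To keep the hypothesis $u\notin\cone_+$ for arbitrary cones, one may restrict $\FF$ to the leaves whose normal spaces $T^\perp$ all lie in $\cone_+$. This family is translation invariant, so our proof applies to it, and $|\pi_Tu|=\dist(u,T^\perp)\ge\dist(u,\cone_+)>0$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{global}]
We work in one chart $\kappa_\omega$. Consider a $C^1$ hypersurface with transversal unit normal $u$ at some point, which we translate to $0$. Near this point it has an equation $u\cdot x=\beta(x')$, where $x'=\pi_{u^\perp}x$, $\beta(0)=0$, and $D\beta(0)=0$. For small $\delta>0$, Lemma~\ref{lthin} applies to $H(x)=u\cdot x-\chi(|x'|/\delta)\beta(x')$. Subsets and finite unions of thin sets are thin. Hence every compact subset of a $C^1$ hypersurface with transversal normals is thin.

The transversal vectors form an open set, which is nonempty by Proposition~\ref{trans}(a), and so contains a basis of $\real^d$. We can therefore cover the support of $\theta_\omega\circ\kappa_\omega$ by finitely many closed parallelepipeds in $U_\omega$ whose faces have transversal normals. Let $Z$ be their union, and put $\Lambda=Z\cap\kappa_\omega^{-1}(\tilde\Lambda)$. Then $\partial\Lambda\subset\partial Z\cup(Z\cap\kappa_\omega^{-1}(\partial\tilde\Lambda))$ is thin, so \eqref{BMP} holds for $\Lambda$ by \S\ref{proof}. Since $(\theta_\omega1_{\tilde\Lambda}\varphi)\circ\kappa_\omega=1_\Lambda\cdot((\theta_\omega\varphi)\circ\kappa_\omega)$, the corollary follows.
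\end{proof}

\end{document}
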